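\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dii}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\s}{\mathbf{s}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Sharp Hardy inequalities with singularities on submanifolds]{Necessary and sufficient conditions for sharp Hardy inequalities with singularities on submanifolds}
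\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Hardy inequalities with double-curvature weights of Cui, Krist\'aly and Zhao hold for the whole range of exponents. Under an upper bound on the sectional curvature, total umbilicity is replaced by a bound on a mean of the radii of curvature, which is also necessary in constant curvature. A topological condition, absent from the earlier statement, is shown to be necessary as well. Under a lower bound on an intermediate Ricci curvature, the inequalities are equivalent to a bound on the mean curvature. The constants are sharp and unattained without any compactness assumption. Finally, in hyperbolic manifolds we prove the Hardy inequality with the Euclidean weights and constant for submanifolds of arbitrary mean curvature, where the usual condition on the Laplacian of the distance fails.
\end{abstract}
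\maketitle
\tableofcontents

\section{Introduction}

The best constant in a Hardy inequality records the geometry of the set on which the weight is singular. If $r$ is the distance from an affine subspace $\Sigma\subset\R^m$ of codimension $k$, then for $p\ge1$ and $\beta\ne-k$,
\begin{equation}\label{power}
\int|\nabla u|^p r^{p+\beta}\ \ge\ \Big|\frac{\beta+k}{p}\Big|^p\int|u|^p r^{\beta}
\end{equation}
for every test function $u$ supported away from $\Sigma$, and the constant is sharp. The choice $\beta=-p$ gives the classical inequality.

For a curved $\Sigma\subset\R^m$, Barbatis, Filippas and Tertikas \cite{BFT} obtained the classical inequality from a sign condition on the distribution $r\Delta r-(k-1)$. For the boundary of a domain their condition amounts to mean convexity, see Lewis, Li and Li \cite{LLL} and Psaradakis \cite{Ps}. Without it, D\'avila and Dupaigne \cite{DaDu} retain the constant for $p=2$ at the price of a lower order term. The Riemannian theory goes back to Carron \cite{Ca}; see also D'Ambrosio and Dipierro \cite{DD}. Chen, Leung and Zhao \cite{CLZ} proved \eqref{power} for $\beta<-k$ when $\Sigma$ is a minimal submanifold of a nonnegatively curved manifold.

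The closest work to ours is that of Cui, Krist\'aly and Zhao \cite{CKZ}. Let $\Sigma$ have dimension $n$ and codimension $k$ in a complete manifold $M$. Let $\s_\Lambda$ solve $\s''+\Lambda\s=0$ with $\s(0)=0$, $\s'(0)=1$, and put $\cc_\Lambda=\s_\Lambda'$. They consider
\begin{equation}\label{double}
\int|\nabla u|^p\,\frac{\cc_\Lambda(r)^{1-p}\s_\Lambda(r)^{p+\beta}}{(\cc_\Lambda(r)-K\s_\Lambda(r))^n}\ \ge\ \Big|\frac{\beta+k}{p}\Big|^p\int|u|^p\,\frac{\cc_\Lambda(r)\s_\Lambda(r)^{\beta}}{(\cc_\Lambda(r)-K\s_\Lambda(r))^n}.
\end{equation}
Their main result \cite[Theorem 5.1]{CKZ} asserts \eqref{double} for all $p>1$ and $\beta>-k$ when $\sec_M\le\Lambda\le0$ and $\Sigma$ is \emph{totally umbilical} with mean curvature at most $K\le\sqrt{-\Lambda}$. Its counterpart \cite[Theorem 6.1]{CKZ} treats $\beta<-k$ under lower curvature bounds. Sharpness is proved for compact $\Sigma$.

The present paper has two aims. The first is to replace these sufficient conditions by necessary and sufficient ones. This requires a correction, since \cite[Theorem 5.1]{CKZ} disregards the cut locus and fails as stated (Example \ref{ex:cyl}). The second is to show that, for a range of exponents, the mean curvature need not appear in the weights at all.

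In \S\ref{s:prelim} we collect the comparison results. In \S\ref{s:general} we prove that a family of inequalities of the type \eqref{double} is \emph{equivalent} to the corresponding Laplacian comparison, including its singular part on the cut locus (Theorem \ref{t:general}). We also prove sharpness near every point of $\Sigma$, and the absence of extremals in the completed energy space (Theorem \ref{t:sharp}).

In \S\ref{s:upper} we assume $\sec_M\le\Lambda=-b^2$ and $K\le b$. In place of umbilicity we require that the principal curvatures in each normal direction satisfy
\begin{equation}\label{U}
\kappa_i\le b\quad(1\le i\le n),\qquad \frac1n\sum_{i=1}^n\frac1{b-\kappa_i}\le\frac1{b-K}.
\end{equation}
Here $1/0=\infty$, and the condition is void if $n=0$. Our main result, Theorem \ref{t:upper}, states that \eqref{double} then holds for all $\beta>-k$ \emph{if and only if} $\pi_1(M,\Sigma)=0$, and that \eqref{U} is \emph{necessary} in constant curvature. A bound on the mean curvature alone gives no inequality (Example \ref{ex:schwarz}). If $|\kappa_i|\le b$, however, the mean curvature is the exact quantity for a different weight (Theorem \ref{t:mean}).

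In \S\ref{s:lower} we assume a lower bound $\Lambda$ on the $n$-th intermediate Ricci curvature. Using a recent comparison theorem of Pan and Yi \cite{PY}, we show that \eqref{double} holds for all $\beta<-k$ if and only if the mean curvature is at least $K$, for arbitrary real $\Lambda$ and $K$ (Theorem \ref{t:lower}).

In \S\ref{s:hyp} we go beyond Laplacian comparison. Let $\sec_M\equiv-1$, $|\kappa_i|\le1$ and $\pi_1(M,\Sigma)=0$. Theorem \ref{t:hyp} gives the Euclidean inequality \eqref{power}, \emph{whatever the mean curvature}, for
\begin{equation}\label{range}
p\ge1,\qquad -k<\beta\le k-4-2(2-p)_+ .
\end{equation}
This includes the classical inequality for $2\le p<k$, and for all $1\le p<k$ if $k\ge5$. The bound $1$ on the principal curvatures is optimal, and for $p=1$ the statement is false when $\beta>k-4$. We do not know whether the term $2(2-p)_+$ can be removed, nor whether this last theorem extends to $\sec_M\le-1$.

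\section{Preliminaries}\label{s:prelim}

\subsection{Fermi coordinates}
Throughout, $(M,g)$ is a complete connected manifold of dimension $m\ge2$, and $\Sigma\neq\emptyset$ is a properly embedded submanifold without boundary, of dimension $n$ and codimension $k=m-n\ge1$. It may be noncompact or disconnected. We write $r=d(\Sigma,\cdot)$, and omit the Riemannian measure from integrals.

We work in a closed connected subset $X\subset M$ that is an $m$-manifold with smooth, possibly empty, boundary, and satisfies $\partial X\subset\Sigma\subset X$. Thus $X=M$ if $k\ge2$, while for $k=1$ the set $X$ may also be the closure of a domain bounded by $\Sigma$. The notation $\pi_1(X,\Sigma)=0$ means that $\Sigma$ is connected and $\pi_1(\Sigma)\to\pi_1(X)$ is onto.

Let $\N$ be the bundle of unit normals of $\Sigma$ pointing into $X$, with its natural measure $d\nu$. For $\nu\in\N$ at $x\in\Sigma$, put $\gamma_\nu(t)=\exp_x(t\nu)$. The Weingarten map $A^\nu v=-(\nabla_v\nu)^\top$ has eigenvalues $\kappa_1,\dots,\kappa_n$. Identify $\gamma_\nu'(t)^\perp$ with $\nu^\perp=T_x\Sigma\oplus\R^{k-1}$ by parallel transport, and let $\mathcal A(t)$ solve the matrix Jacobi equation with
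\[
\mathcal A(0)=I\oplus0,\qquad \mathcal A'(0)=(-A^\nu)\oplus I .
\]
The function $J(t,\nu)=\det\mathcal A(t)$ satisfies, locally uniformly in $\nu$,
\begin{equation}\label{expansion}
J=t^{k-1}(1+O(t)),\qquad \partial_t\log J=\frac{k-1}{t}-\tr A^\nu+O(t).
\end{equation}
We use the following standard facts, see \cite{Cha,IT}. The cut distance $\tau(\nu)=\sup\{t:r(\gamma_\nu(t))=t\}$ is a continuous function $\N\to(0,\infty]$. The cut locus is a null set, $J>0$ for $0<t<\tau(\nu)$, and
\begin{equation}\label{fermi}
\int_X F=\int_\N\int_0^{\tau(\nu)}F(\gamma_\nu(t))\,J(t,\nu)\,dt\,d\nu .
\end{equation}

\subsection{Upper curvature bounds}
In this subsection $b\ge0$, $\s=\s_{-b^2}$ and $\cc=\s'$. For $\kappa\le b$ we have $\cc-\kappa\s=e^{-bt}+(b-\kappa)\s>0$. Therefore
\begin{equation}\label{gk}
G_\kappa:=\frac{(\cc-\kappa\s)'}{\cc-\kappa\s}=-b+\frac{\omega'}{\omega+R},\qquad\text{where }\ \omega=e^{bt}\s(t),\quad R=\frac1{b-\kappa}\in(0,\infty].
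\end{equation}
The function $\omega$ increases from $0$ to $\infty$. The next lemma is classical, cf.\ Warner \cite{Wa} and Heintze and Karcher \cite{HK}; we prove it in the form needed here.

\begin{lemma}\label{l:upper}
Let $\sec_M\le-b^2$ and $A^\nu\le b$. Then $\mathcal A(t)$ is invertible for $t>0$, and
\begin{equation}\label{compup}
\partial_t\log J\ge\sum_{i=1}^nG_{\kappa_i}+(k-1)\frac{\cc}{\s},
\end{equation}
with equality if $\sec_M\equiv-b^2$. Moreover, $|Y(t)|\ge e^{-bt}|Y(0)|$ for every field $Y=\mathcal Av$.
\end{lemma}

\begin{proof}
Let $y_i$ be the components of $Y$ in an orthonormal basis of $\nu^\perp$ whose first $n$ vectors diagonalize $A^\nu$. Put $j_i=\cc-\kappa_i\s$ for $i\le n$. For $i>n$, where $y_i(0)=0$, put $j_i=\s$. The Jacobi equation and an integration by parts give
\[
\langle Y',Y\rangle(t)\ge-\sum_{i\le n}\kappa_iy_i(0)^2+\int_0^t\big(|Y'|^2+b^2|Y|^2\big)=\sum_i\frac{j_i'}{j_i}\,y_i(t)^2+\sum_i\int_0^tj_i^2\big((y_i/j_i)'\big)^2 .
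\]
If $Y(t)=0$, each $y_i/j_i$ is constant, so $Y\equiv0$. Hence $\mathcal A(t)$ is invertible and $\mathcal A'\mathcal A^{-1}\ge\operatorname{diag}(j_i'/j_i)$. Taking the trace gives \eqref{compup}. The last assertion follows from $j_i'/j_i\ge-b$. In constant curvature, $\mathcal A=\operatorname{diag}(j_i)$.
\end{proof}

The following is a version, allowing a boundary, of Hermann's covering theorem for submanifolds without focal points \cite{He}.

\begin{lemma}\label{l:top}
Let $\sec_M\le-b^2$ and $A^\nu\le b$ for all $\nu\in\N$. Then $\tau\equiv\infty$ if and only if $\pi_1(X,\Sigma)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal V=\{t\nu:t\ge0,\ \nu\in\N\}$, and let $E:\mathcal V\to M$ be the normal exponential map. It is a local diffeomorphism by Lemma \ref{l:upper}. If $\tau\equiv\infty$, then $E$ is a bijection onto $X$, so $X$ deformation retracts onto $\Sigma$.

Conversely, let $\pi_1(X,\Sigma)=0$. The set $X'=E^{-1}(X)$ is closed, and $E:X'\to X$ is a local diffeomorphism of manifolds with boundary. Suppose that $t(s)\nu(s)$, with base point $x(s)$, lifts part of a piecewise smooth path $\alpha:[0,1]\to X$. The Gauss lemma gives $|\dot t|\le|\dot\alpha|$, and Lemma \ref{l:upper} gives $|\dot x|\le e^{bt}|\dot\alpha|$. Since $\Sigma$ is complete, the lift stays in a compact set and extends to $[0,1]$. Thus $E:X'\to X$ is a covering.

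Let $C$ be the component of $X'$ containing the zero section. Since $\pi_1(\Sigma)\to\pi_1(X)$ is onto, $E:C\to X$ is bijective. The set $C$ is closed in $\mathcal V$, and it is also open. Indeed, $E$ takes values in $X$ near the zero section, and by injectivity it maps the rest of $C$ into $X\setminus\Sigma$, which is open in $M$. Hence $C=\mathcal V$. By injectivity, the shortest segment from $\Sigma$ to $\gamma_\nu(t)$ is $\gamma_\nu|_{[0,t]}$, so $\tau\equiv\infty$.
\end{proof}

\subsection{Lower curvature bounds}
We write $\Ric_\ell\ge\ell\Lambda$ if $\sum_{i=1}^\ell\sec(v,e_i)\ge\ell\Lambda$ for all orthonormal $v,e_1,\dots,e_\ell$. This condition becomes weaker as $\ell$ grows. From now on,
\[
\ell=n\ \text{ if }n\ge1,\qquad \ell=m-1\ \text{ if }n=0 .
\]
The next result is due to Pan and Yi \cite{PY}, following \cite{HK} and Chahine \cite{Chah}. We include a short proof based on their factorization of the Jacobian.

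\begin{lemma}\label{l:lower}
Let $\Ric_\ell\ge\ell\Lambda$ and $\tr A^\nu\ge nK$. Then $h=(\cc_\Lambda-K\s_\Lambda)^n\s_\Lambda^{k-1}$ is positive on $(0,\tau(\nu))$, and $J/h$ is nonincreasing there.
\end{lemma}

\begin{proof}
Write $\s=\s_\Lambda$ and $\cc=\cc_\Lambda$, and let $0<t<\tau(\nu)$. Then $\gamma_\nu|_{[0,t]}$ has no conjugate points, and $\s(t)>0$ by Myers' theorem. By the index lemma, the Hessian of the distance from either endpoint has trace at most $d\,\cc/\s$ on each subspace of dimension $d\ge\ell$ orthogonal to the geodesic. This settles the case $n=0$.

Let $n\ge1$. Let $B,C$ solve the matrix Jacobi equation with $B(0)=C'(0)=0$ and $B'(0)=C(0)=I$. Then $U=B^{-1}C$ is the Hessian at $\gamma_\nu(0)$ of the distance from $\gamma_\nu(t)$, and $U'=-B^{-1}B^{-T}$. Denote compression to $T\Sigma$ by a subscript $\top$. Since $B^{-1}\mathcal A$ is block triangular,
\[
J=\det B\cdot\det(U_\top-A^\nu).
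\]
The matrix $U_\top-A^\nu$ is positive definite for small $t$, and hence for $t<\tau(\nu)$. The trace bound gives $(\log\det B)'\le(m-1)\cc/\s$ and $0<\det(U_\top-A^\nu)^{1/n}\le\cc/\s-K$. Also, $B(t)^T$ is the corresponding Jacobi tensor of the reversed geodesic. Integrating the trace bound, we see that it expands $n$-volumes by at most $\s^n$, so $\det(B^{-1}B^{-T})_\top\ge\s^{-2n}$. By the arithmetic--geometric mean inequality,
\[
\partial_t\log J\le(m-1)\frac\cc\s-\tr\big[(U_\top-A^\nu)^{-1}(B^{-1}B^{-T})_\top\big]\le(m-1)\frac\cc\s-\frac{n}{\s(\cc-K\s)}=\frac{h'}{h}.\qedhere
\]
\end{proof}

\section{A general Hardy inequality and its converse}\label{s:general}

\subsection{The criterion}
\begin{definition}
Let $0<T\le\infty$. A pair $(h,\rho)$ of positive $C^1$ functions on $(0,T)$ is \emph{admissible} if $\rho'>0$ and, as $t\to0^+$,
\[
h(t)/t^{k-1}\to1,\qquad \rho(t)\to0,\qquad \vartheta(t):=\rho'(t)/\rho(t)\to\infty .
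\]
\end{definition}

Put $\Omega=\{x\in X:0<r(x)<T\}$, and regard functions of $t$ as functions of $r$. For $p\ge1$ and $\alpha\ne0$ we study
\begin{equation}\label{H}
\int_\Omega V|\nabla u|^p\ge\Big|\frac\alpha p\Big|^p\int_\Omega W|u|^p,\qquad V=\frac{\rho^\alpha\vartheta^{1-p}}h,\quad W=\frac{\rho^\alpha\vartheta}h .
\end{equation}
These are the weights of \cite[Theorem 3.1]{CKZ}, with $\phi^{p-1}=1/h$ and $\psi=\rho^\alpha$. For $\alpha=\beta+k$, the pair $(t^{k-1},t)$ gives \eqref{power}, and the pair $((\cc_\Lambda-K\s_\Lambda)^n\s_\Lambda^{k-1},\s_\Lambda)$ gives \eqref{double}. The choice $\rho=1/\log(\s_\Lambda(D)/\s_\Lambda)$ gives logarithmic weights.

Let $\mathcal F_+$ consist of the Lipschitz functions on $X$ with compact support in $\{r<T\}$; they need not vanish on $\Sigma$. Let $\mathcal F_-$ consist of the compactly supported Lipschitz functions on $X$ that vanish on $\Sigma$.

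\begin{theorem}\label{t:general}
Let $(h,\rho)$ be admissible and $\sigma\in\{+,-\}$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item Inequality \eqref{H} holds on $\mathcal F_\sigma$ for all $p\ge1$ and all $\alpha$ of sign $\sigma$.
\item Inequality \eqref{H} holds on $C_0^\infty(\Omega)$ for one $p\ge1$ and a sequence $\alpha_j\to\sigma\infty$.
\item If $\sigma=+$: for every $\nu\in\N$, one has $\tau(\nu)\ge T$ and $J/h$ is nondecreasing on $(0,T)$.\\
If $\sigma=-$: for every $\nu\in\N$, the quotient $J/h$ is nonincreasing on $(0,\min\{\tau(\nu),T\})$.
\end{enumerate}
\end{theorem}

When these conditions are satisfied, we say that \emph{the family holds} for $\alpha>0$, respectively for $\alpha<0$.

\begin{proof}
Put $a=\alpha/p$, $f=J/h$ and $\tau_T=\min\{\tau,T\}$. For a Lipschitz function $u$, let $w=\rho^\alpha|u|^p$, $Y=-a\vartheta u\nabla r$ and
\[
\mathcal R(u)=|\nabla u|^p-|Y|^p-p|Y|^{p-2}\langle Y,\nabla u-Y\rangle,
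\]
where the last term is zero if $Y=0$. By convexity, $\mathcal R(u)\ge0$. Expanding, we find that almost everywhere
\[
V\mathcal R(u)=V|\nabla u|^p-|a|^pW|u|^p+\sigma|a|^{p-1}\frac{\langle\nabla w,\nabla r\rangle}{h}.
\]
Hence, for almost every $\nu$ and for $0<t_0<t_1<\tau_T(\nu)$, integration along $\gamma_\nu$ gives
\begin{equation}\label{ray}
\int_{t_0}^{t_1}\big(V|\nabla u|^p-|a|^pW|u|^p-V\mathcal R(u)\big)J\,dt=\sigma|a|^{p-1}\Big(\int_{t_0}^{t_1}w\,\partial_tf\,dt-\big[wf\big]_{t_0}^{t_1}\Big).
\end{equation}

(iii)$\Rightarrow$(i). If $\sigma=+$, then $w(t_1)=0$ for $t_1$ close to $T$, so the right side of \eqref{ray} is nonnegative. The same is true for small $t_0$ if $\sigma=-$ and $u$ vanishes near $\Sigma$. Monotone convergence and \eqref{fermi} yield
\begin{equation}\label{rem}
\int_\Omega V|\nabla u|^p\ge|a|^p\int_\Omega W|u|^p+\int_\Omega V\mathcal R(u).
\end{equation}
For a general $u\in\mathcal F_-$, apply this to $\sgn(u)(|u|-\e)_+$ and use Fatou's lemma.

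(i)$\Rightarrow$(ii) is immediate.

(ii)$\Rightarrow$(iii). By approximation, \eqref{H} holds for Lipschitz functions with compact support in $\Omega$. Let $v\ge0$ be such a function and take $u=\rho^{-a}v$, so that $w=v^p$ does not depend on $\alpha$. By \eqref{ray},
\begin{equation}\label{conv}
0\le|a|^{1-p}\int_\Omega V\mathcal R(u)+\sigma\big(\mu_1(v^p)-\mu_2(v^p)\big),
\end{equation}
where
\[
\mu_1(w)=\int_\N\int_0^{\tau_T(\nu)}w\,\partial_tf\,dt\,d\nu,\qquad \mu_2(w)=\int_{\{\tau<T\}}w\big(\gamma_\nu(\tau(\nu))\big)\,f(\tau(\nu),\nu)\,d\nu .
\]
Both are locally finite measures on $\Omega$, because a compact set involves only a compact set of pairs $(t,\nu)$. The first is absolutely continuous. The second is nonnegative and is carried by the cut locus, so the two are mutually singular. (Such decompositions of the Laplacian of a distance are well known, cf.\ \cite{MMU,Ps}.)

With $Z=-\sigma\vartheta v\nabla r$ we have
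\[
|a|^{1-p}V\mathcal R(u)=\frac{\vartheta^{1-p}}h\,|a|\Big(\big|Z+|a|^{-1}\nabla v\big|^p-|Z|^p-p|a|^{-1}|Z|^{p-2}\langle Z,\nabla v\rangle\Big).
\]
This expression is uniformly bounded for $|a|\ge1$. It tends to zero almost everywhere as $|a|\to\infty$, since $\nabla v=0$ almost everywhere on $\{v=0\}$. Thus \eqref{conv} gives $\sigma(\mu_1-\mu_2)\ge0$ as a measure, and by mutual singularity $\sigma\mu_1\ge0$ and $\sigma\mu_2\le0$.

The first inequality means that $\sigma\,\partial_tf\ge0$ on the open set $\{0<t<\tau_T(\nu)\}$. This finishes the case $\sigma=-$. If $\sigma=+$, then $\mu_2=0$. Moreover $f\ge1$ up to the cut point, by monotonicity and \eqref{expansion}. So the open set $\{\tau<T\}$ has measure zero, and it is empty.
\end{proof}

\subsection{Sharpness and non-existence of extremal functions}
The test functions below are localized near a point of $\Sigma$, as in \cite{BFT,Ps}.

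\begin{theorem}\label{t:sharp}
Let $(h,\rho)$ be admissible, $p\ge1$, and let $\alpha\ne0$ have sign $\sigma$.
\begin{enumerate}[\rm(i)]
\item If $O\subset M$ is any open set meeting $\Sigma$, then \eqref{H} fails on $C_0^\infty(O\cap\Omega)$ with any larger constant.
\item Suppose that $p>1$ and that the family holds for the sign $\sigma$. Then \eqref{H} is strict for each nonzero element of the completion of $\{u\in\mathcal F_\sigma:\|u\|<\infty\}$ in the norm $\|u\|=(\int_\Omega V|\nabla u|^p)^{1/p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose $\zeta\in C_0^\infty(O)$ not vanishing identically on $\Sigma$, and $0\ne\eta\in C_0^\infty((-2,-1))$. For $u_\e=\zeta\rho^{-a}\eta(\e\log\rho)$ we have
\[
V|\nabla u_\e|^p=\big|\zeta(-a\eta+\e\eta')\nabla r+\vartheta^{-1}\eta\nabla\zeta\big|^p\,\frac\vartheta h,\qquad W|u_\e|^p=|\zeta\eta|^p\,\frac\vartheta h .
\]
As $\e\to0$, we have $r\to0$, $\vartheta^{-1}\to0$ and $J/h\to1$ uniformly on the support. Substituting $y=\e\log\rho(t)$ in \eqref{fermi}, we obtain
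\[
\e\int_\Omega W|u_\e|^p\to c:=\int_\N|\zeta|^p\,d\nu\int_\R|\eta|^p\,dy>0,\qquad \e\int_\Omega V|\nabla u_\e|^p\to|a|^pc .
\]
It remains to smooth $u_\e$.

(ii) By \eqref{H}, elements of the completion are functions in $W^{1,p}_{\rm loc}(\Omega)\cap L^p(W)$. By Fatou's lemma they satisfy \eqref{rem}. Equality in \eqref{H} forces $\mathcal R(u)=0$, and then $\nabla u=-a\vartheta u\nabla r$ by strict convexity. So $\rho^au$ is constant on each component of $\Omega$. Each component contains a set $\{\gamma_\nu(t):\nu\in\N',\ 0<t<\delta\}$ with $\N'\subset\N$ open and nonempty. On this set $W\rho^{-\alpha}=\vartheta/h$ is not integrable, since $\int_0^\delta\vartheta\,dt=\infty$. Hence $u=0$.
\end{proof}

\section{Application I: upper curvature bounds}\label{s:upper}

In this section $T=\infty$, so that $\mathcal F_+$ contains all compactly supported Lipschitz functions on $X$. Theorem \ref{t:sharp} applies to every inequality obtained here and in \S\ref{s:lower}.

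\subsection{Double-curvature weights without umbilicity}
\begin{theorem}\label{t:upper}
Let $b\ge0$, $\sec_M\le\Lambda=-b^2$ and $K\le b$.
\begin{enumerate}[\rm(i)]
\item Suppose that \eqref{U} holds for all $\nu\in\N$. Then the family \eqref{double}, $\beta>-k$, holds on $X$ if and only if $\pi_1(X,\Sigma)=0$.
\item If $\sec_M\equiv\Lambda$, the family holds if and only if $\pi_1(X,\Sigma)=0$ and \eqref{U} holds for all $\nu\in\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $h=(\cc-K\s)^n\s^{k-1}$, $R_i=1/(b-\kappa_i)$ and $R=1/(b-K)$.

(i) The function $x\mapsto1/(\omega+x)$ is convex and decreasing. So \eqref{U} and Jensen's inequality give
\begin{equation}\label{jensen}
\sum_{i=1}^n\frac1{\omega+R_i}\ge\frac n{\omega+R}\qquad\text{for all }\omega>0 .
\end{equation}
By \eqref{gk} and \eqref{compup}, $\partial_t\log J\ge nG_K+(k-1)\cc/\s=h'/h$. By Theorem \ref{t:general}, the family therefore holds exactly when $\tau\equiv\infty$. Now apply Lemma \ref{l:top}.

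(ii) Suppose that the family holds. Then $\tau\equiv\infty$, so $J=\s^{k-1}\prod_i(\cc-\kappa_i\s)$ has no positive zero, which forces $\kappa_i\le b$. Since \eqref{compup} is an equality, the monotonicity of $J/h$ is precisely \eqref{jensen}. If $R=\infty$, this already gives \eqref{U}. Otherwise rewrite \eqref{jensen} as
\[
\sum_{i=1}^n\frac{\omega R_i}{\omega+R_i}\le\frac{n\omega R}{\omega+R},
\]
where a term with $R_i=\infty$ equals $\omega$. Letting $\omega\to\infty$ gives $\sum_iR_i\le nR$. The rest follows from (i).
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 5.1]{CKZ} imply $\sec_M\le\Lambda$ and $A^\nu\le K\le\sqrt{-\Lambda}$, and hence \eqref{U}. So Theorem \ref{t:upper} covers all parameters considered there, and it passes to subdomains by restriction. Condition \eqref{U} is strictly weaker than $A^\nu\le K$. For instance, if $b=1$, a minimal surface with principal curvatures in $[-\kappa,\kappa]$, $\kappa<1$, satisfies it with $K=\kappa^2$. If $X=M$ is a Cartan--Hadamard manifold, the topological condition says only that $\Sigma$ is connected.
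\end{remark}

The next two examples show what can go wrong even for a single exponent.

\begin{example}\label{ex:cyl}
Let $M=\R\times\mathbb T^{m-1}$ be flat, $m\ge3$, and let $\Sigma$ be a point. The hypotheses of \cite[Theorem 5.1]{CKZ} hold with $\Lambda=K=0$. For $p=2=-\beta$, its conclusion reads $\int|\nabla u|^2\ge\frac{(m-2)^2}4\int u^2/r^2$. Take $u=\eta(x_1/L)$, where $\eta$ is a cut-off equal to $1$ near $0$. As $L\to\infty$, the left side is $O(1/L)$ and the right side stays away from zero. The gap lies in \cite[Remark 3.1]{CKZ}: the cut locus is a null set, but it carries the measure $\mu_2$, whose sign is unfavourable when $\alpha>0$.
\end{example}

\begin{example}\label{ex:schwarz}
Let $X\subset\R^3$ be the closure of one side of Schwarz's triply periodic minimal surface $\Sigma$. Then $\sec_M=0$ and $\tr A^\nu=0$, and $r$ is periodic. For $\beta>-1$ and $u=\eta(|x|/L)$, the left side of \eqref{power} is $O(L^{3-p})$, while $\int_X|u|^pr^\beta$ has order $L^3$. Cutting $u$ off at distance $\e$ from $\Sigma$ changes these integrals by $O(\e^{\beta+1})$. So \eqref{power} fails with every positive constant, and umbilicity cannot simply be deleted.
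\end{example}

\subsection{Weights governed by the mean curvature}
\begin{theorem}\label{t:mean}
Let $\sec_M\le-b^2\le\Lambda\le0$ and $H\in\R$, and suppose that $|\kappa_i|\le b$ for all $\nu\in\N$. Then the family
\begin{equation}\label{meanineq}
\int_X|\nabla u|^p\,\cc_\Lambda(r)^{1-p}\s_\Lambda(r)^{p+\beta}e^{Hr}\ge\Big(\frac{\beta+k}p\Big)^p\int_X|u|^p\,\cc_\Lambda(r)\s_\Lambda(r)^\beta e^{Hr},\qquad\beta>-k,
\end{equation}
holds if and only if $\pi_1(X,\Sigma)=0$ and $\tr A^\nu\le H$ for all $\nu\in\N$.
\end{theorem}

\begin{proof}
Take $h=\s_\Lambda^{k-1}e^{-Ht}$ and $\rho=\s_\Lambda$. Necessity follows from Theorem \ref{t:general}, Lemma \ref{l:top} and \eqref{expansion}. For sufficiency, note that $G_\kappa'=b^2-G_\kappa^2$ and $G_\kappa(0)=-\kappa$. If $|\kappa|\le b$, then $G_\kappa$ stays in $[-b,b]$ and is nondecreasing, so $G_\kappa\ge-\kappa$. By \eqref{compup},
\[
\partial_t\log J\ge-\tr A^\nu+(k-1)\cc_\Lambda/\s_\Lambda\ge h'/h .
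\]
Lemma \ref{l:top} and Theorem \ref{t:general} conclude the proof.
\end{proof}

\begin{corollary}\label{c:power}
Let $X=M$, and consider the family \eqref{power} with $\beta>-k$.
\begin{enumerate}[\rm(i)]
\item If $M=\R^m$, it holds if and only if $\Sigma$ is an affine subspace.
\item If $\sec_M\equiv-1$, it holds if and only if $\Sigma$ is minimal, $|\kappa_i|\le1$ and $\pi_1(M,\Sigma)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\nu$ and $-\nu$ both lie in $\N$. Part (i) is Theorem \ref{t:upper}(ii) with $b=K=0$. In (ii), validity of the family forces $\tau\equiv\infty$, and hence $|\kappa_i|\le1$ as before. Now use Theorem \ref{t:mean} with $\Lambda=H=0$.
\end{proof}

For closed surfaces in hyperbolic $3$-manifolds, the conditions in (ii) are those considered by Uhlenbeck \cite{Uh}.

\section{Application II: lower curvature bounds}\label{s:lower}

Given $\Lambda,K\in\R$, put $h=(\cc_\Lambda-K\s_\Lambda)^n\s_\Lambda^{k-1}$, and let $T_0\le\infty$ be its first positive zero.

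\begin{theorem}\label{t:lower}
Let $\Ric_\ell\ge\ell\Lambda$, and let $(h,\rho)$ be admissible on $(0,T)$ with $T\le T_0$. Then the family \eqref{H}, $\alpha<0$, holds if and only if $\tr A^\nu\ge nK$ for all $\nu\in\N$. In that case $r\le T_0$ on $X$.
\end{theorem}

\begin{proof}
Sufficiency and the last assertion follow from Lemma \ref{l:lower} and Theorem \ref{t:general}. Conversely, Theorem \ref{t:general} gives $\partial_t\log J\le h'/h=(k-1)/t-nK+O(t)$ for small $t$. Compare this with \eqref{expansion}.
\end{proof}

\begin{remark}
For $\rho=\s_\Lambda$ we obtain \eqref{double} with $\beta<-k$; if $\Lambda>0$, we take $T\le\pi/(2\sqrt\Lambda)$. For $\rho(t)=\s_\Lambda(t/2)$ one may always take $T=T_0$. By comparison, \cite[Theorem 6.1]{CKZ} requires a sectional curvature bound when $1\le n\le m-2$. It also requires $K\le0$, $\Lambda<\lambda/4$ if the curvature bound $\lambda$ is positive, and $p+\beta>-k$ for test functions that merely vanish on $\Sigma$.

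The case $\Lambda=K=0$ contains a converse to the result of \cite{CLZ}: if $\Ric_\ell\ge0$ and $X=M$, then \eqref{power} holds for all $\beta<-k$ if and only if $\Sigma$ is minimal.
\end{remark}

\begin{example}
A bound on the ordinary Ricci curvature is not enough. The Eguchi--Hanson space, used for a similar purpose in \cite{PY}, is Ricci-flat and contains a totally geodesic $2$-sphere $\Sigma$ of codimension $2$. If \eqref{power} held for all $\beta<-2$, Theorem \ref{t:general} would give $J\le t$, and so $\operatorname{vol}\{r<L\}=O(L^2)$. But this volume has order $L^4$.
\end{example}

\section{Application III: Euclidean weights in hyperbolic manifolds}\label{s:hyp}

Let $X=M$. If $\Sigma$ is not minimal, then by \eqref{expansion} the inequality $r\Delta r\ge k-1$ fails arbitrarily close to $\Sigma$, and \eqref{power} fails for large $\beta$. For smaller $\beta$, we recover the loss by also using the angular derivatives in the normal fibres.

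\begin{theorem}\label{t:hyp}
Let $\sec_M\equiv-1$, $\pi_1(M,\Sigma)=0$, and $|\kappa_i|\le1$ in every normal direction. If $p$ and $\beta$ satisfy \eqref{range}, then \eqref{power} holds for all $u\in C_0^\infty(M)$, and the constant is sharp. In particular,
\[
\int_M|\nabla u|^p\ge\Big(\frac{k-p}p\Big)^p\int_M\frac{|u|^p}{r^p}\qquad\text{whenever }\ \max\Big\{1,\frac{8-k}3\Big\}\le p<k .
\]
\end{theorem}

\subsection{Log-convex densities}
\begin{lemma}\label{l:convex}
Let $\varphi$ be a smooth convex function on $\HH^k$, and let $r$ be the distance from a point $o$. Under \eqref{range}, every compactly supported Lipschitz function $u$ satisfies
\[
\int_{\HH^k}|\nabla u|^pr^{p+\beta}e^\varphi\ge\Big(\frac{\beta+k}p\Big)^p\int_{\HH^k}|u|^pr^\beta e^\varphi .
\]
\end{lemma}

\begin{proof}
The case $p>2$ follows from the case $p=2$, with the same $\beta$, applied to $|u|^{p/2}$, and from H\"older's inequality. So let $1\le p\le2$. Since $\beta>-k$, a cut-off allows us to assume that $u$ vanishes near $o$. Put
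\[
a=\frac{\beta+k}p,\qquad q=2-p,\qquad D=k-p,\qquad d=k-2p-\beta .
\]
Condition \eqref{range} says that $a>0$ and $d\ge4q$. Since $2D-d=pa$, we also have $D>2q$.

For $\e>0$ define, away from $o$,
\[
F=a\log r+\frac aD\,\varphi,\qquad Q=\big(|\nabla F|^2+\e^2\big)^{1/2},\qquad Z=r^{p+\beta}Q^{p-2}\nabla F .
\]
Set $\xi=\nabla F/Q$, $z=\langle\xi,\nabla r\rangle\in[-1,1]$ and $v=rQ/a>0$. Because $\varphi$ is convex and $\coth r\ge1/r$, we have $\nabla^2F\ge ar^{-2}(g-2\,dr\otimes dr)$. The tensor $g-q\,\xi\otimes\xi$ is nonnegative, so
\[
\dii(Q^{p-2}\nabla F)=Q^{p-2}\big(\Delta F-q\nabla^2F(\xi,\xi)\big)\ge Q^{p-2}\frac a{r^2}\big(D-2q+2qz^2\big).
\]
Next, $\nabla\varphi=\frac Da\nabla F-\frac Dr\nabla r$ and $Q^{p-2}\e^2\le\e^p$. Hence
\[
Q^{p-2}\langle\nabla F,\nabla\varphi\rangle\ge\frac DaQ^p-\frac DrQ^{p-1}z-\frac Da\e^p .
\]
Adding the derivative of $r^{p+\beta}$, and using $p+\beta-D=-d$, we obtain
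\begin{equation}\label{divZ}
\dii Z+\langle Z,\nabla\varphi\rangle-(p-1)r^{p+\beta}Q^p\ge a^{p-1}r^\beta\,\Phi-\frac Da\,\e^pr^{p+\beta},
\end{equation}
where
\[
\Phi=(D-2q+2qz^2)v^{-q}-d\,v^{p-1}z+\big(D-(p-1)a\big)v^p .
\]
The key step is the identity
\begin{equation}\label{sos}
\Phi-a=\frac{D-2q}p\big(pv^{-q}+qv^p-2\big)+\frac{d-4q}p\big((p-1)v^p+1-pv^{p-1}z\big)+2q\,v^{-q}(v-z)^2 .
\end{equation}
It is checked by comparing the coefficients of $v^{-q}$, $v^{-q}z^2$, $v^{p-1}z$, $v^p$ and $1$, using $p+q=2$ and $pa=2D-d$. The first bracket is nonnegative by the arithmetic--geometric mean inequality with weights $p/2$ and $q/2$. The second is nonnegative by Young's inequality. Thus $\Phi\ge a$.

Finally, $|Z|\le r^{p+\beta}Q^{p-1}$. Integration by parts and Young's inequality give
\[
\int\big(\dii Z+\langle Z,\nabla\varphi\rangle\big)|u|^pe^\varphi=-\int\langle Z,\nabla|u|^p\rangle e^\varphi\le\int r^{p+\beta}\big(|\nabla u|^p+(p-1)Q^p|u|^p\big)e^\varphi .
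\]
Combine this with \eqref{divZ} and let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hyp}]
By Lemma \ref{l:top}, $\tau\equiv\infty$. For $x\in\Sigma$, the fibre $F_x=\exp_x((T_x\Sigma)^\perp)$ is a totally geodesic copy of $\HH^k$, on which $r$ is the distance from $x$. We have $J=\sinh^{k-1}t\,\det L$, where $L=\cosh t\,I-\sinh t\,A^\nu$ is positive definite. So \eqref{fermi} becomes
\[
\int_MG=\int_\Sigma\Big(\int_{F_x}G\,\det L\Big)\,dx .
\]

We claim that $\varphi=\log\det L$ is convex on $F_x$. In the hyperboloid model, the points of $F_x$ are $y=(\cosh t,\sinh t\,\nu)$, and $L$ is the restriction of a \emph{linear} matrix-valued function of $y$. Along a unit speed geodesic $\cosh s\,y+\sinh s\,y'$ it equals $\cosh s\,L(y)+\sinh s\,L(y')$. This matrix is positive definite for all real $s$, so the eigenvalues $\lambda_i$ of $L(y)^{-1/2}L(y')L(y)^{-1/2}$ lie in $[-1,1]$. Along the geodesic,
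\[
\varphi=\varphi(y)+\sum_{i=1}^n\log(\cosh s+\lambda_i\sinh s),
\]
and the second derivative at $s=0$ is $\sum_i(1-\lambda_i^2)\ge0$. This proves the claim.

Apply Lemma \ref{l:convex} to $u|_{F_x}$, whose gradient has norm at most $|\nabla u|$, and integrate over $\Sigma$. Sharpness is Theorem \ref{t:sharp}(i). The last assertion is the case $\beta=-p$.
\end{proof}

\subsection{Limits of the result}
\begin{proposition}\label{p:limits}
\begin{enumerate}[\rm(i)]
\item Let $k\ge2$ and $\beta>k-4$. There is a pair $(M,\Sigma)$ as in Theorem \ref{t:hyp}, with $\Sigma$ compact and totally umbilical, for which \eqref{power} fails at all exponents sufficiently close to $(1,\beta)$. In particular, for $k=2$ the classical inequality can fail for $p$ near $1$.
\item Let $\kappa>1$ and $1\le p<m-1$. Among embedded closed curves in $\HH^m$ of curvature less than $\kappa$, the infimum of the best constants in the classical inequality is zero.
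\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $\mu=\beta+k>2k-4$. We first show that
\begin{equation}\label{eucl}
\int_{\R^k}|\nabla U|\,|x|^{1+\beta}e^{\delta x_1}\ge\mu\int_{\R^k}|U|\,|x|^\beta e^{\delta x_1}
\end{equation}
fails for small $\delta>0$. Let $U$ be the characteristic function of $\{t\theta:\theta\in\mathbb S^{k-1},\ 0\le t<e^{\e\theta_1}\}$, and read the left side as a weighted perimeter. The left side minus the right side is
\begin{align*}
&\int_{\mathbb S^{k-1}}\Big(e^{\mu\e\theta_1+\delta\theta_1e^{\e\theta_1}}\sqrt{1+\e^2(1-\theta_1^2)}-\mu\int_0^{e^{\e\theta_1}}t^{\mu-1}e^{\delta\theta_1t}\,dt\Big)d\theta\\
&\qquad=\frac{|\mathbb S^{k-1}|}k\Big(\frac{k-1}2\,\e^2+\e\delta+\frac{\delta^2}{\mu+2}\Big)+O\big(|\e|^3+\delta^3\big).
\end{align*}
For $\e=-\delta/(k-1)$ the bracket equals $\delta^2\big(\frac1{\mu+2}-\frac1{2k-2}\big)<0$. After smoothing, cutting off near the origin and rescaling, we find $U\in C_0^\infty(\R^k\setminus\{0\})$ violating \eqref{eucl} with $\delta=1$.

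Now write $\HH^m=\{(z,w,y)\in\R^n\times\R^{k-1}\times\R_+\}$ in the half-space model. Let $M$ be its quotient by the integer translations in $z$, and let $\Sigma=\{w=0,\ y=1\}$. This torus is totally umbilical, with $|\kappa_i|\le1$ and $\pi_1(M,\Sigma)=0$. The fibres are the sets $\{z=\text{const}\}$, and $\det L=y^{-n}$. Put $x=(n(1-y),nw)$ and $u=U(x)$. As $n\to\infty$, the fibre metric multiplied by $n^2$ tends to the Euclidean metric, $nr\to|x|$, and $y^{-n}\to e^{x_1}$, locally uniformly in $x$. So $u$ violates \eqref{power} with $p=1$ for large $n$. For this fixed $u$, both sides are continuous in the exponents.

(ii) Let $c$ be a $2\pi$-periodic parametrization of a circle of curvature less than $\kappa$; such circles exist because $\kappa>1$. Fix a ball $B$ and $\e>0$. Choose a smooth $2\pi$-periodic loop of isometries $g_s$ such that the points $g_sc(0)$ are $\e/2$-dense in $B$. For a large integer $N$, the closed curve $s\mapsto g_sc(Ns)$ has curvature less than $\kappa$, and its distance function satisfies $r<\e$ on $B$. Since $m\ge3$, a small perturbation makes it embedded. For a fixed $u\in C_0^\infty(B)$ we then have $\int|u|^pr^{-p}\ge\e^{-p}\int|u|^p$, while $\int|\nabla u|^p$ does not depend on $\e$.
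\end{proof}

\begin{remark}
For $k\ge4$, the largest upper bound on $\beta$ for which Theorem \ref{t:hyp} holds for all $p\ge1$ and all $n$ thus lies between $k-6$ and $k-4$. For the classical inequality with $k\ge3$, the cases left undecided are $k=3$ with $p<5/3$, and $k=4$ with $p<4/3$.
\end{remark}

\end{document}
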